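\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\ha}{\widehat{a}}
\newcommand{\hb}{\widehat{b}}

\begin{document}

\title{A Short Proof of the Pieri-Type Formulas for the Nonsymmetric Macdonald Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baratta expanded the products of a nonsymmetric Macdonald polynomial $E_\eta(z)$ with $z_i$, $e_1(z)$ and $e_{n-1}(z)$ in nonsymmetric Macdonald polynomials. We derive these expansions, in their original form, from one eigenvalue equation and the standard recurrences. After a change of normalisation the formula for $z_iE_\eta$ is invariant under rotation of the indices. This leaves only the case $i=n$, which is a single induction. The associated generalised binomial coefficients and the Jack limit follow.
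\end{abstract}

\section{Introduction}

Let $z=(z_1,\dots,z_n)$, and let $\eta=(\eta_1,\dots,\eta_n)$ range over compositions with non-negative integer parts. The nonsymmetric Macdonald polynomials $E_\eta(z;q,t)$ form a basis of $\mathbb{Q}(q,t)[z]$ which diagonalises the Cherednik operators
\[
Y_i:=t^{i-n}T_i\cdots T_{n-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1}\qquad(i=1,\dots,n).
\]
Here, with $s_j$ the interchange of $z_j$ and $z_{j+1}$,
\[
T_j:=t+\frac{tz_j-z_{j+1}}{z_j-z_{j+1}}(s_j-1),\qquad (\omega f)(z):=f(qz_n,z_1,\dots,z_{n-1}).
\]
Precisely, $E_\eta$ is the only polynomial in which $z^\eta$ has coefficient $1$ and which satisfies $Y_iE_\eta=\overline\eta_iE_\eta$ for all $i$, where
\begin{equation}\label{spec}
\overline\eta_i:=q^{\eta_i}t^{-l'_\eta(i)},\qquad
l'_\eta(i):=\#\{k<i:\eta_k\ge\eta_i\}+\#\{k>i:\eta_k>\eta_i\}.
\end{equation}
We call $\overline\eta$ the spectral vector of $\eta$. The numbers $l'_\eta(i)$ are a permutation of $0,\dots,n-1$. The expansion of $E_\eta$ in monomials is triangular, so that no exponent in it exceeds $\max(\eta)$. These polynomials are due to Macdonald \cite{Mac1} and Cherednik \cite{Ch}, and our conventions are those of \cite{BF1,Mar1}.

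\medskip
For symmetric Macdonald polynomials, multiplication by the elementary symmetric function $e_r(z)$ is described by the Pieri formula \cite[Section VI.6]{Mac2}. Baratta \cite{Ba1} obtained nonsymmetric analogues for $r=1$ and $r=n-1$ from an explicit expansion of $z_iE_\eta$, extending work of Marshall \cite{Mar2} on Jack polynomials. That proof passes to the interpolation polynomials of Knop \cite{Kn} and Sahi \cite{Sa2}, expands an eigenoperator as a difference operator in four cases, and evaluates it at spectral vectors. Lascoux \cite{La} found equivalent results by an induction, also with interpolation polynomials. A second derivation by Baratta \cite{Ba2} combines their eigenoperators with their recurrences.

The earlier proof closest to ours is that of Halverson and Ram \cite{HR}, which needs no interpolation polynomials and is related to Yip's alcove walk formula \cite{Yi}. They write $z_i$ as a raising operator between two strings of Hecke operators and expand both strings in intertwiners. They then commute the resulting rational functions of the $Y_j$ to the right, and finally evaluate each product of intertwiners on $E_\eta$, with weights that depend on the relative sizes of the parts. They remark that the comparison of their answer with Baratta's is not immediate. For Jack polynomials, Sch\"utzer \cite{Sch} has recently expanded the corresponding two-sided word using hook products.

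\medskip
Our objective is a shorter proof that ends at Baratta's formulas themselves. As in \cite{Ba1} we work with
\[
\E_\eta:=E_\eta(z;q^{-1},t^{-1}).
\]
The strategy has two parts. First, the $n$th eigenvalue equation, multiplied by $z_n$, reads
\[
z_n\E_\eta=\overline\eta_n\,\Phi H_1\cdots H_{n-1}\E_\eta,
\]
where the $H_j$ are Hecke operators and $\Phi$ is the raising operator. Each $H_j$ either interchanges two entries of the spectral vector or leaves them in place, and the subsets indexing Baratta's formula record these choices. Second, $\Phi$ rotates the variables and the spectral vector in the same way, so the formula for $z_n$ is already the formula for every $z_i$. Thus only one string of Hecke operators is expanded, nothing has to be commuted through it, and the position of $i$ in the subset plays no role.

The idea of expanding a word in Hecke operators by two-term recurrences is taken from \cite{Ba2,HR,Yi}. Rescaling by hook products to make those recurrences uniform is also familiar (see e.g.\ \cite{Sch}), as are periodic indices in affine type $A$. What we believe to be new is the reduction to $i=n$, through a normalisation in which the whole formula is invariant under rotation.

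\medskip
Section \ref{hecke} recalls the recurrences and fixes the normalisation, and Section \ref{product} contains the proof. The expansions of $z_i\E_\eta$, $e_1(z)\E_\eta$ and $e_{n-1}(z)\E_\eta$ are Propositions \ref{main}, \ref{eone} and \ref{elast}, and the binomial coefficients are evaluated in Proposition \ref{binom}. These are Propositions 7, 8, 10 and 9 of \cite{Ba1} respectively. No result of that paper is used.

\section{Hecke Operators and the Raising Operator}\label{hecke}

Put
\[
\ha(u,v):=\frac{(t-1)u}{u-v},\qquad \hb(u,v):=\frac{u-tv}{u-v},
\]
and note that
\begin{equation}\label{ab}
\ha(u,v)+\hb(u,v)=t,\qquad 1+\ha(u,v)=\hb(v,u).
\end{equation}
When $q$ and $t$ are inverted, $T_j^{-1}$ and $\omega$ become
\[
H_j:=\ha(z_j,z_{j+1})+\hb(z_j,z_{j+1})s_j,\qquad (\Delta f)(z):=f(z_n/q,z_1,\dots,z_{n-1}),
\]
and $(H_j-t)(H_j+1)=0$. The eigenvalue equations become
\begin{equation}\label{eigen}
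X_i\E_\eta=\overline\eta_i^{\,-1}\E_\eta,\qquad X_i:=t^{n-i}H_i^{-1}\cdots H_{n-1}^{-1}\Delta H_1\cdots H_{i-1}.
\end{equation}
The raising operator is the injective map $\Phi:=z_n\Delta$. On compositions we set $\Phi\eta:=(\eta_2,\dots,\eta_n,\eta_1+1)$, and $s_j$ interchanges $\eta_j$ and $\eta_{j+1}$.

From now on $x:=\overline\eta$. By (\ref{spec}),
\begin{equation}\label{move}
\overline{\Phi\eta}=(x_2,\dots,x_n,qx_1),\qquad
\overline{s_j\eta}=s_jx\ \text{ if }\eta_j\ne\eta_{j+1},\qquad
x_j=tx_{j+1}\ \text{ if }\eta_j=\eta_{j+1}.
\end{equation}

We quote two standard sets of recurrences, with $q$ and $t$ inverted. The first is that of Knop and Sahi, in the form given in \cite[Section 2.1]{BF2} and \cite[Section 5]{BF1}:
\begin{equation}\label{KS}
\Phi\E_\eta=q^{-\eta_1}\E_{\Phi\eta},\qquad
H_j\E_\eta=\begin{cases}t\,\E_\eta&\eta_j=\eta_{j+1},\\
\ha(x_j,x_{j+1})\E_\eta+\E_{s_j\eta}&\eta_j<\eta_{j+1}.\end{cases}
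\end{equation}
The second concerns the hook product appearing in the statement of the Pieri-type formulas. A node $s=(i,j)$ of $\eta$, where $1\le j\le\eta_i$, has arm length $a_\eta(s):=\eta_i-j$ and leg length
\[
l_\eta(s):=\#\{k>i:j\le\eta_k\le\eta_i\}+\#\{k<i:j\le\eta_k+1\le\eta_i\}.
\]
Define
\[
d'_\eta(q,t):=\prod_{s\in\eta}\bigl(1-q^{a_\eta(s)+1}t^{l_\eta(s)}\bigr),\qquad D_\eta:=d'_\eta(q^{-1},t^{-1}).
\]
Applying $\Phi$ creates one new hook, and applying $s_j$ to unequal parts changes one leg length by $1$. The resulting ratios are (\cite{Sa1}; see \cite[Lemma 2.1]{BF1})
\begin{equation}\label{hook}
\frac{D_{\Phi\eta}}{D_\eta}=1-\frac{t^{1-n}}{qx_1},\qquad
\frac{D_{s_j\eta}}{D_\eta}=\hb(x_{j+1},x_j)\quad\text{if }\eta_j<\eta_{j+1}.
\end{equation}

We now change the normalisation. Let
\[
k_\eta:=D_\eta\prod_{i=1}^nx_i^{\eta_i},\qquad
p_\eta:=\prod_{i=1}^n\prod_{r=0}^{\eta_i-1}\bigl(q^{-r}x_i-t^{1-n}\bigr),\qquad
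G_\eta:=\frac{p_\eta}{k_\eta}\,\E_\eta.
\]
The constant $k_\eta$ is the one in Baratta's formula, and neither constant is zero. Write $\deg u$ for the exponent of $q$ in a monomial $u$. Since $\eta_i=\deg x_i$, the products $p_\eta$ and $k_\eta/D_\eta$ depend only on the unordered set $\{x_1,\dots,x_n\}$. If the corresponding set for a composition $\lambda$ is obtained by replacing $x_j$ with $qx_j$, then
\begin{equation}\label{ratio}
\frac{p_\lambda}{p_\eta}=qx_j-t^{1-n},\qquad
\frac{k_\lambda}{k_\eta}=q^{\eta_j+1}x_j\,\frac{D_\lambda}{D_\eta}.
\end{equation}
As $x$ determines $\eta$, we may write $G[x]$ for $G_\eta$.

\begin{lemma}\label{rules}
For every spectral vector, with $u,v$ its entries in positions $j,j+1$, we have
\begin{align}
\Phi\,G[x_1,\dots,x_n]&=G[x_2,\dots,x_n,qx_1],\label{shift}\\
H_j\,G[\dots,u,v,\dots]&=\ha(u,v)\,G[\dots,u,v,\dots]+\hb(v,u)\,G[\dots,v,u,\dots],\label{swap}
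\end{align}
where the last term is omitted if $\deg u=\deg v$. All vectors that occur are spectral vectors.
\end{lemma}

\begin{proof}
The last assertion is (\ref{move}). By (\ref{hook}) and (\ref{ratio}), $k_{\Phi\eta}/k_\eta=q^{\eta_1}p_{\Phi\eta}/p_\eta$, so (\ref{KS}) gives (\ref{shift}).

If $\deg u=\deg v$ then $u=tv$ and $\ha(u,v)=t$, so (\ref{swap}) follows from (\ref{KS}). If $\deg u<\deg v$ it follows from (\ref{KS}) and (\ref{hook}). In this second case write $G,G'$ for the two polynomials on the right of (\ref{swap}). By (\ref{ab}) we have $(H_j+1)G=\hb(v,u)(G+G')$, with $\hb(v,u)\neq0$. The quadratic relation therefore gives $H_j(G+G')=t(G+G')$. Subtracting (\ref{swap}) yields $H_jG'=\ha(v,u)G'+\hb(u,v)G$, which is the remaining case.
\end{proof}

\section{The Product $z_iE_\eta$}\label{product}

Extend all indices to $\mathbb{Z}$ by
\[
z_{j+n}=qz_j,\qquad x_{j+n}=qx_j,\qquad \eta_{j+n}=\eta_j+1.
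\]
Then $\Phi$ acts everywhere as a shift:
\begin{equation}\label{rot}
\Phi z_{j}=z_{j-1}\Phi,\qquad (\Phi\eta)_j=\eta_{j+1},\qquad (\overline{\Phi\eta})_j=x_{j+1}\qquad(j\in\mathbb{Z}).
\end{equation}
Let $I$ be a non-empty subset of $\{1,\dots,n\}$. Membership of $I$ is read modulo $n$, and $j^+$ denotes the least integer greater than $j$ which belongs to $I$. Define
\[
(c_I(x))_j:=\begin{cases}x_{j^+}&j\in I,\\ x_j&j\notin I,\end{cases}
\qquad\qquad
w_j:=\begin{cases}\ha(x_j,x_{j^+})&j\in I,\\ \hb(x_{j^+},x_j)&j\notin I,\end{cases}
\]
and define $c_I(\eta)$ in the same way as $c_I(x)$. The weights $w_j$, which depend on $\eta$ and $I$, satisfy $w_{j+n}=w_j$. We call $I$ \emph{maximal} with respect to $\eta$ if $\eta_j\ne\eta_{j^+}$ for all $j\notin I$, and denote the collection of maximal sets by $\J_\eta$. These are the compositions $c_I(\eta)$ and the maximal sets of \cite{Kn,Ba1}, written periodically.

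\begin{proposition}\label{periodic}
For $I\in\J_\eta$ the spectral vector of $c_I(\eta)$ is $c_I(x)$. For every $i$ we have
\begin{equation}\label{key}
z_iG_\eta=x_i\sum_{I\in\J_\eta,\ i\in I}w_{i+1}\cdots w_{i+n-1}\,G_{c_I(\eta)}.
\end{equation}
\end{proposition}

\begin{proof}
We begin with $i=n$. Writing $y:=c_I(x)$, we claim that for $m=n,n-1,\dots,1$
\begin{equation}\label{carry}
H_m\cdots H_{n-1}G[x]=\sum_Iw_m\cdots w_{n-1}\,G[x_1,\dots,x_{m-1},\,x_{\min I},\,y_m,\dots,y_{n-1}],
\end{equation}
where $n\in I\subseteq\{m,\dots,n\}$, and $\eta_j\ne\eta_{j^+}$ whenever $m\le j<n$ and $j\notin I$. For $m=n$ both sides equal $G[x]$. Now apply $H_{m-1}$ to the term indexed by $I$, using (\ref{swap}) with $u=x_{m-1}$ and $v=x_{\min I}=x_{(m-1)^+}$. Leaving $u,v$ in place gives the term indexed by $I\cup\{m-1\}$ in the formula for $m-1$. Interchanging them, which occurs exactly when $\eta_{m-1}\ne\eta_{(m-1)^+}$, gives the term indexed by $I$. This proves (\ref{carry}).

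At $m=1$ the sum is over the maximal sets containing $n$. Apply $x_n\Phi$ to both sides. Since $\Phi H_1\cdots H_{n-1}=z_nX_n$, the left side becomes $z_nG_\eta$ by (\ref{eigen}). On the right, (\ref{shift}) turns each vector into $(y_1,\dots,y_{n-1},qx_{\min I})=y$, which is therefore a spectral vector. This proves (\ref{key}) for $i=n$, and the first assertion for sets containing $n$. Dividing by $q$ gives (\ref{key}) for $i=0$.

For $1\le i\le n$ we rotate. By (\ref{rot}), replacing $(\eta,I)$ with $(\Phi^i\eta,I-i)$ preserves maximality and shifts the indices of $x$, $w$, $c_I(\eta)$ and $c_I(x)$ by $i$. Choosing $i\in I$ gives the first assertion for any $I\in\J_\eta$. Moreover, the case $i=0$ applied to $\Phi^i\eta$ gives
\[
\Phi^i(z_iG_\eta)=z_0G_{\Phi^i\eta}=x_i\sum_{I\in\J_\eta,\ i\in I}w_{i+1}\cdots w_{i+n-1}\,\Phi^iG_{c_I(\eta)}.
\]
Since $\Phi$ is injective, (\ref{key}) follows.
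\end{proof}

It remains only to restore the normalisation and the notation of \cite{Ba1}.

\begin{proposition}\label{main}
For $I=\{t_1<\dots<t_s\}\subseteq\{1,\dots,n\}$, with $t_0:=0$, let
\begin{align*}
A_I(x)&:=\ha(x_{t_s}/q,x_{t_1})\prod_{u=1}^{s-1}\ha(x_{t_u},x_{t_{u+1}}),\\
\widetilde B_I(x)&:=(qx_{t_1}-t^{1-n})\prod_{u=1}^s\prod_{j=t_{u-1}+1}^{t_u-1}\hb(x_{t_u},x_j)\prod_{j=t_s+1}^n\hb(qx_{t_1},x_j),\\
\widetilde\chi_I^{\{i\}}(x)&:=\begin{cases}x_i/\ha(x_i,x_{t_{u+1}})&i=t_u,\ u<s,\\ x_i/\ha(x_i,qx_{t_1})&i=t_s.\end{cases}
\end{align*}
Then for $1\le i\le n$
\begin{equation}\label{baratta}
z_i\E_\eta=\sum_{I\in\J_\eta,\ i\in I}\frac{\widetilde\chi_I^{\{i\}}(\overline\eta)\,A_I(\overline\eta)\,\widetilde B_I(\overline\eta)\,k_\eta}{k_{c_I(\eta)}}\,\E_{c_I(\eta)}.
\end{equation}
\end{proposition}

\begin{proof}
For $t_s\le j\le n$ we have $x_{j^+}=qx_{t_1}$, so the definitions say that
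\[
\widetilde\chi_I^{\{i\}}(x)=x_i/w_i,\qquad A_I(x)\widetilde B_I(x)=(qx_{t_1}-t^{1-n})\,w_1\cdots w_n.
\]
The entries of $c_I(x)$ in positions $1,\dots,n$ are those of $x$, with $x_{t_1}$ replaced by $qx_{t_1}$. Hence $p_{c_I(\eta)}/p_\eta=qx_{t_1}-t^{1-n}$ by (\ref{ratio}), and (\ref{baratta}) is (\ref{key}) multiplied by $k_\eta/p_\eta$.
\end{proof}

Distinct maximal sets give distinct compositions, because $I$ is the set of positions at which $c_I(x)$ differs from $x$.

\section{The Pieri-type Formula for $r=1$ and the Generalised Binomial Coefficient}

When (\ref{baratta}) is summed over $i$, the coefficients telescope.

\begin{proposition}\label{eone}
We have
\begin{equation}\label{pieri}
e_1(z)\E_\eta=\sum_{I\in\J_\eta}a_{\eta,c_I(\eta)}\,\E_{c_I(\eta)},\qquad
a_{\eta,c_I(\eta)}:=\frac{(1-q)\,D_\eta\,A_I(\overline\eta)\,\widetilde B_I(\overline\eta)}{q^{\eta_{\min I}+1}(t-1)\,D_{c_I(\eta)}}.
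\end{equation}
\end{proposition}

\begin{proof}
For $i\in I$ we have $\widetilde\chi_I^{\{i\}}(x)=(x_i-x_{i^+})/(t-1)$. The sum over $i=t_1,\dots,t_s$ is $(1-q)x_{t_1}/(t-1)$. By (\ref{ratio}), $k_{c_I(\eta)}/k_\eta=q^{\eta_{t_1}+1}x_{t_1}D_{c_I(\eta)}/D_\eta$. Substituting both expressions into the sum of (\ref{baratta}) over $i$ gives (\ref{pieri}).
\end{proof}

Put $|\eta|:=\sum_i\eta_i$, $l(\eta):=\sum_{s\in\eta}l_\eta(s)$ and $(u;q)_\infty:=\prod_{r\ge0}(1-uq^r)$. The generalised binomial coefficients are defined, as in \cite{Ba1}, by
\begin{equation}\label{gen}
\E_\eta\prod_{i=1}^n\frac1{(z_i;q)_\infty}=\sum_\nu\binom{\nu}{\eta}_{q,t}t^{l(\nu)-l(\eta)}\frac{d'_\eta(q,t)}{d'_\nu(q,t)}\,\E_\nu.
\end{equation}

\begin{proposition}\label{binom}
Let $|\nu|=|\eta|+1$. If $\nu=c_I(\eta)$ with $I\in\J_\eta$, then
\[
\binom{\nu}{\eta}_{q,t}=\frac{A_I(\overline\eta)\,\widetilde B_I(\overline\eta)}{1-t}.
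\]
Otherwise the coefficient is zero.
\end{proposition}

\begin{proof}
The part of degree $|\eta|+1$ on the left of (\ref{gen}) is $e_1(z)\E_\eta/(1-q)$. Inverting each hook factor shows that $d'_\mu(q,t)=(-1)^{|\mu|}q^{\sum_i\mu_i(\mu_i+1)/2}\,t^{l(\mu)}D_\mu$. For $\nu=c_I(\eta)$ this gives
\[
t^{l(\nu)-l(\eta)}\frac{d'_\eta(q,t)}{d'_\nu(q,t)}=-\frac{D_\eta}{q^{\eta_{\min I}+1}D_\nu}.
\]
Now compare coefficients with (\ref{pieri}).
\end{proof}

\section{The Pieri-type Formula for $r=n-1$}

As in \cite{Ba1}, this case follows from $r=1$ by inverting the variables. The symmetry required is well known. We include a proof because the order of the variables must also be reversed. Write $\nu^R:=(\nu_n,\dots,\nu_1)$ and $(M^n):=(M,\dots,M)$, and define an involution on Laurent polynomials by
\[
(R_Mf)(z):=(z_1\cdots z_n)^Mf(z_n^{-1},\dots,z_1^{-1}).
\]

\begin{lemma}\label{reflect}
If $M\ge\max(\nu)$ then $R_M\E_\nu=\E_\mu$, where $\mu=(M^n)-\nu^R$.
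\end{lemma}

\begin{proof}
By triangularity $R_M\E_\nu$ is a polynomial, and $z^\mu$ has coefficient $1$ in it. Direct substitution shows that $R_MH_jR_M=H_{n-j}$ and $R_M\Delta R_M=q^{-M}\Delta^{-1}$, whence
\[
R_MX_iR_M=q^{-M}t^{n-1}X_{n+1-i}^{-1}.
\]
So $X_i$ acts on $R_M\E_\nu$ by $q^{-M}t^{n-1}\overline\nu_{n+1-i}$. This equals $\overline\mu_i^{\,-1}$, since $l'_\mu(i)=n-1-l'_\nu(n+1-i)$. These properties characterise $\E_\mu$.
\end{proof}

\begin{proposition}\label{elast}
Let $M:=\max(\eta)$ and $\nu:=(M^n)-\eta^R$. With coefficients as in (\ref{pieri}) we have
\[
e_{n-1}(z)\E_\eta=\sum_{I\in\J_\nu}a_{\nu,c_I(\nu)}\,\E_{((M+1)^n)-c_I(\nu)^R}.
\]
\end{proposition}

\begin{proof}
Apply $R_{M+1}$ to the expansion (\ref{pieri}) of $e_1(z)\E_\nu$. On the left we get $e_{n-1}(z)R_M\E_\nu=e_{n-1}(z)\E_\eta$. On the right Lemma \ref{reflect} applies to each term, as $\max(c_I(\nu))\le M+1$.
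\end{proof}

Since $\max(\nu)+\min(\eta)=M$, the labels on the right agree with those in \cite[Proposition 10]{Ba1}.

\section{The Classical Limit}

Set $t=q^{1/\alpha}$ and let $q\to1$, so that $\E_\eta$ tends to the nonsymmetric Jack polynomial $E_\eta(z;\alpha)$. Then $x_j=q^{\xi_j}$, where $\xi_j:=\eta_j-l'_\eta(j)/\alpha$ for $1\le j\le n$ and $\xi_{j+n}=\xi_j+1$. Put $d'_{\alpha,\eta}:=\prod_{s\in\eta}\bigl(\alpha(a_\eta(s)+1)+l_\eta(s)\bigr)$. We have
\begin{gather*}
\ha(q^u,q^v)\to\frac1{\alpha(u-v)},\qquad
\hb(q^u,q^v)\to1-\frac1{\alpha(u-v)},\qquad
\frac{1-q}{t-1}\to-\alpha,\\
(qx_{t_1}-t^{1-n})\frac{D_\eta}{D_{c_I(\eta)}}\to\bigl(\alpha(\xi_{t_1}+1)+n-1\bigr)\frac{d'_{\alpha,\eta}}{d'_{\alpha,c_I(\eta)}}.
\end{gather*}
By Proposition \ref{eone}, the coefficient of $E_{c_I(\eta)}(z;\alpha)$ in $e_1(z)E_\eta(z;\alpha)$, for $I\in\J_\eta$, is therefore
\[
-\alpha\bigl(\alpha(\xi_{t_1}+1)+n-1\bigr)\frac{d'_{\alpha,\eta}}{d'_{\alpha,c_I(\eta)}}
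\prod_{j\in I}\frac1{\alpha(\xi_j-\xi_{j^+})}\prod_{j\notin I}\Bigl(1-\frac1{\alpha(\xi_{j^+}-\xi_j)}\Bigr),
\]
with both products restricted to $1\le j\le n$. This is Marshall's formula \cite{Mar2}.

\end{document}
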